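# Measuring the whole Lyapunov spectrum using quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Loschmidt echo of a Gaussian wave packet in an arbitrary smooth confining potential, perturbed by $N$ static impurities of random strength. We prove an asymptotic formula for the averaged echo, with vanishing relative error, for classically weak perturbations and times up to the Ehrenfest time. The perturbation-independent decay rate is $\lambda_1+\dots+\lambda_N$, the sum of the $N$ largest Lyapunov exponents of the packet's own orbit. Adding impurities one at a time therefore measures every positive exponent. No ergodicity or uniform hyperbolicity is assumed. For one impurity we show that the law survives classically strong perturbations and that its time window cannot be enlarged.

## I. INTRODUCTION

Unitary evolution preserves overlaps, so sensitivity to initial conditions has no direct quantum counterpart. Peres [1] proposed to perturb the Hamiltonian instead, and to follow the amplitude

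$$
O(t)=\langle\psi|e^{iHt/\hbar}e^{-iH_0t/\hbar}|\psi\rangle ,\qquad H=H_0+V. \tag{1}
$$

We take as initial state the coherent state at $z_0=(q_0,p_0)\in\mathbb R^{2d}$,

$$
\psi(q)=(\pi\hbar)^{-d/4}\exp\Big[\frac i\hbar\,p_0\cdot(q-q_0)-\frac{|q-q_0|^2}{2\hbar}\Big]. \tag{2}
$$

Jalabert and Pastawski [2] argued that the disorder average $M(t)$ of $|O(t)|^2$ can decay at the classical Lyapunov rate $\lambda$. Cucchietti, Lewenkopf, Mucciolo, Pastawski and Vallejos [3] examined a two-dimensional system perturbed by Gaussian impurities. Using a diagonal approximation and simulations, they concluded that the rate rises with the perturbation strength, following the golden rule [4], until it reaches a plateau at $\lambda$. They left the upper end of the plateau without a theory.

Later work, reviewed in Ref. [5], has qualified this picture. Silvestrov, Tworzydło and Beenakker [6] found that a typical echo decays doubly exponentially before the Ehrenfest time, while its average is carried by rare events. The average over initial states then yields a generalized exponent instead of $\lambda$ [6,7], and the plateau can be hard to observe at all [8]. For the *classical* echo of Anosov systems, Veble and Prosen [9] derived heuristically a cascade of rates $\lambda_1,\ \lambda_1+\lambda_2,\dots$, and suggested that it carries over to quantum mechanics.

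The rigorous results are more limited. Combescure and Robert [10] expand the overlap of coherent states with an additive error. Bolte and Schwaibold [11] obtain a decay that is generically at least exponential. On negatively curved surfaces the echo is known to drop below one [12]. None of these theorems identifies the plateau rate.

In this paper we determine that rate for the impurity perturbation of Ref. [3], starting from the Schrödinger equation and controlling all errors. With $N$ impurities of r.m.s. strength $u$, the result is

$$
-\ln M_N(t)=\sum_{j=1}^{\min(N,2d)}\Big[\lambda_jt+\ln\frac u{\sqrt\hbar}\Big]_++o(t). \tag{3}
$$

Here $[x]_+=\max(x,0)$, the numbers $\lambda_1\ge\dots\ge\lambda_d\ge0$ are the Lyapunov exponents of the orbit of $z_0$, and we set $\lambda_j=0$ for $j>d$.

Section II describes the model and states the two theorems. Section III derives Eq. (3). Section IV treats strong perturbations and long times. Section V relates the results to the work mentioned above.

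## II. THE MODEL

Let $H_0=p^2/2+U(q)$ on $\mathbb R^d$. The potential $U$ is smooth, tends to $+\infty$ at infinity, and is polynomially bounded together with each of its derivatives. The perturbation is

$$
V(q)=\sum_{k=1}^N a_k\,v(q-R_k),\qquad v(q)=e^{-|q|^2/2\sigma^2}, \tag{4}
$$

with $\sigma$ and $N$ fixed. The positions $R_k$ are drawn once, independently and uniformly from a fixed ball $\Omega$. The strengths $a_k$ are independent centered Gaussians of variance $u^2$. We write $M_N(t)$ for the average of $|O(t)|^2$ over $a=(a_1,\dots,a_N)$.

Let $z_s=(q_s,p_s)$ be the unperturbed orbit and $F_s=\partial z_s/\partial z_0$ its stability matrix. We call the orbit *regular* if its energy shell contains no equilibrium and there is a symplectic basis $e_1,\dots,e_d,f_1,\dots,f_d$ with

$$
|F_se_j|=e^{\lambda_js+o(s)},\qquad |F_sf_j|=e^{-\lambda_js+o(s)}\qquad(s\to+\infty). \tag{5}
$$

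By the theorems of Oseledets [13] and Sard, almost every point of phase space lies on a regular orbit. The same is true for every invariant probability measure on a shell without equilibria.

To first order in $a$, the classical echo displaces $z_0$ by $Z_ta$. The $k$th column of the $2d\times N$ matrix $Z_t$ is

$$
\int_0^tF_s^{-1}\begin{pmatrix}0\\-\nabla v(q_s-R_k)\end{pmatrix}ds. \tag{6}
$$

**Theorem 1.** *Take a regular orbit with $\lambda_1>0$. For all but countably many starting points $z_0$ on it, there are*

- *a set of times $\mathcal T$ such that the length of $[T,T+1]\setminus\mathcal T$ tends to zero as $T\to\infty$, and*
- *for each $N$, sets $\mathcal G_t\subset\Omega^N$ of impurity positions whose probability tends to one as $t\to\infty$ in $\mathcal T$,*

*with the following property. Fix $\eta>0$. Let $\hbar\to0$ and $t\to\infty$ in $\mathcal T$, with positions in $\mathcal G_t$ and*

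$$
(\sqrt\hbar+u)\,e^{\lambda_1t}\le\hbar^\eta. \tag{7}
$$

*Then, uniformly in these parameters, Eq. (3) holds and*

$$
M_N(t)=\big[1+O(\hbar^{\eta/3})\big]\,\det\Big(1+\frac{u^2}{\hbar}Z_t^{\mathsf T}Z_t\Big)^{-1/2}. \tag{8}
$$

Condition (7) says that $t$ precedes the Ehrenfest time $t_E=|\ln\hbar|/2\lambda_1$ and that classical perturbation theory holds up to time $t$. The next theorem concerns these two restrictions.

**Theorem 2.** *Let $N=1$.*

*(a) For any constant $u_0$, Theorem 1 remains true with (7) replaced by $u\le u_0$ and $\sqrt\hbar\,e^{\lambda_1t}\le\hbar^\eta$.*

*(b) For $u\ge\hbar$ and $t\ge(1+\eta)t_E$, Eq. (3) is false.*

## III. THEORETICAL BACKGROUND

If the force of each impurity is frozen along the orbit and $H_0$ is expanded to second order, the echo is a displaced coherent state. Then $|O|^2=\exp(-|Z_ta|^2/2\hbar)$, and its average is the determinant factor in Eq. (8). We call this the *linear model* and denote its average by $M^{\rm lin}$.

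The linear model cannot be justified for each realization separately. It drops phases of order $ue^{2\lambda_1t}$, which (7) allows to be large. We shall see that these phases affect the average only by a small relative amount. We first evaluate $M^{\rm lin}$, then construct the true wave function, and finally compare the two averages.

### A. The classical response to the impurities

With static disorder, successive passages near an impurity could cancel each other. This subsection rules that out.

Let $Q$ be the projection of a phase-space vector on its position part. For $e\in\mathbb R^{2d}$ define a function of the impurity position by

$$
(L_te)(R)=\int_0^t\nabla v(q_s-R)\cdot QF_se\;ds, \tag{9}
$$

and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. The limit $L_\infty$ exists on the stable space $E^s={\rm span}\{f_j:\lambda_j>0\}$. We set

$$
\mathcal T=\{t\ge1:\ \|L_te\|\ge|F_te|/t\ \text{ for all }e\}.
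$$

**Lemma 1.** *(a) The length of $[T,T+1]\setminus\mathcal T$ tends to zero. (b) For all but countably many starting points on the orbit, $L_\infty$ is injective on $E^s$.*

*Proof.* Given $\kappa>0$, choose $\tau\le1$ such that $p_s\cdot p_{s_0}>0$ on $[s_0,s_0+\tau]$ for every orbit of the shell with $|p_{s_0}|\ge\kappa$. On such a window $q_s$ traces an embedded arc. Take times $s_0<\dots<s_{2d}\le s_0+\tau$ with gaps at least $\rho$, and vectors $\epsilon_0,\dots,\epsilon_{2d}$ with zero sum. We claim that

$$
\Big\|\sum_lL_{s_l}\epsilon_l\Big\|\ge c(\kappa,\rho)\max_l|F_{s_0}\epsilon_l|,\qquad c(\kappa,\rho)>0. \tag{10}
$$

The integrals over $[0,s_0]$ cancel, so the function on the left is

$$
\int_{s_0}^{s_{2d}}\nabla v(q_s-R)\cdot J(s)\,ds,\qquad J(s)=QF_s\sum_{l:\,s_l>s}\epsilon_l .
$$

It depends only on $z_{s_0}$, the gaps and the vectors $F_{s_0}\epsilon_l$, and does so continuously. By compactness it suffices to show that it vanishes only when all $\epsilon_l$ do.

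If it vanishes on $\Omega$, it vanishes everywhere by analyticity. It is the convolution of $v$ with a compactly supported distribution, and the Fourier transform of $v$ has no zeros. Hence $\int\nabla\phi(q_s)\cdot J\,ds=0$ for every test function $\phi$. Along an embedded arc $\nabla\phi$ can be prescribed freely, so $J=0$. Between the times $s_l$, the derivative $\dot J$ is the momentum part of the same vector. All the partial sums of the $\epsilon_l$ therefore vanish, which proves (10).

(a) Since the shell has no equilibrium, $|\dot p|$ is bounded below where $|p|$ is small. The times with $|p|<\kappa$ thus occupy a length $O(\kappa)$ of $[T,T+1]$. Cover $[T,T+1]$ by $\lceil1/\tau\rceil$ intervals of length $\tau$. Suppose that in one of them the times outside $\mathcal T$ with $|p|\ge\kappa$ have length above $4d\rho$. We can then select $2d+1$ such times $s_l$ with gaps at least $\rho$, and nonzero vectors $\epsilon_l$ with

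$$
\|L_{s_l}\epsilon_l\|\le C|F_{s_0}\epsilon_l|/T .
$$

These vectors are linearly dependent. After multiplying them by scalars, not all zero, we may assume that their sum vanishes. For large $T$ this contradicts (10). The length in question is therefore eventually at most $O(\kappa)+4d\rho\lceil1/\tau\rceil$. Let $\rho\to0$ and then $\kappa\to0$.

(b) If $z_s$ is an exceptional starting point, then $L_s\epsilon=L_\infty\epsilon$ for some nonzero $\epsilon\in E^s$. The zeros of $p_s$ are isolated. If there were uncountably many exceptional $s$, some window as above would contain $2d+1$ of them. Rescaling as before gives $\sum_lL_{s_l}\epsilon_l=L_\infty\sum_l\epsilon_l=0$, contradicting (10). ∎

From now on $z_0$ is as in (b) and $t\in\mathcal T$. For $1\le j\le d$ put $h_j=e^{-\lambda_jt}L_te_j$ and $h_{d+j}=L_tf_j$. Define an $N\times2d$ matrix $D$, made of two $N\times d$ blocks, by

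$$
D_{ki}=-h_i(R_k),\qquad D=(B,\ G^{\mathsf T}). \tag{11}
$$

By (5), the $h_i$ are entire functions bounded by $e^{o(t)}$ on each bounded subset of $\mathbb C^d$. We also use the symplectic matrix $P_s$ with columns $e^{-\lambda_js}F_se_j$ and $e^{\lambda_js}F_sf_j$. Both $P_s$ and $P_s^{-1}$ are bounded by $e^{o(t)}$ on $[0,t]$. We write $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_d)$.

**Lemma 2.** *There are sets $\mathcal G_t$, of probability tending to one, on which every leading principal minor of $D$ has modulus $e^{o(t)}$, and so does $v(q_t-R_1)-v(q_0-R_1)$.*

*Proof.* We first show that the Gram matrix of the $h_i$ is at least $e^{-o(t)}$. Otherwise there are $\varepsilon>0$ and, along a sequence of times, unit vectors $c=(c',c'')$ with $\|\sum c_ih_i\|\le e^{-\varepsilon t}$. Now $\sum c_ih_i=L_te$ for the vector $e$ with $F_te=P_t(c',e^{-\Lambda t}c'')$. By the definition of $\mathcal T$, all components of $c$ are exponentially small, except those multiplying the stable vectors $f_j$. A subsequential limit then gives a nonzero vector of $E^s$ annihilated by $L_\infty$, which is excluded.

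Let $\Delta$ be the leading minor of order $k$. Its square integrated over $\Omega^k$ equals $k!$ times the Gram determinant of $h_1,\dots,h_k$. Hence $\sup_{\Omega^k}|\Delta|\ge e^{-o(t)}$.

The Remez inequality of Brudnyi and Ganzburg [14] states the following. For a real polynomial of degree $n$ on a convex body in $\mathbb R^m$, the supremum of its modulus is at most $(4m/\kappa)^n$ times the supremum on any subset of relative volume $\kappa$.

By Cauchy's estimates, the Taylor polynomial of $\Delta$ of degree $n=\lceil\beta t\rceil$ approximates it on $\Omega^k$ within $\vartheta^ne^{o(t)}$, for any fixed $\beta,\vartheta>0$. Suppose that $|\Delta|\le e^{-\varepsilon t}$ on a set of probability $\kappa>0$ along a sequence of times. Then

$$
\sup_{\Omega^k}|\Delta|\le(4kd/\kappa)^n\big(e^{-\varepsilon t}+2\vartheta^ne^{o(t)}\big).
$$

For small $\beta$ and $\vartheta$ this is exponentially small, a contradiction. Thus $t^{-1}\ln|\Delta|\to0$ in probability, which is the assertion.

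The same argument applies to $v(q_t-R)-v(q_0-R)=(L_t\dot z_0)(R)$, because $|F_t\dot z_0|=|\dot z_t|$ is bounded below. ∎

Expanding (6) in the symplectic basis gives $Z_ta=P_0(-Ga,\ e^{\Lambda t}B^{\mathsf T}a)$. Put $w=u/\sqrt\hbar$. By the Cauchy–Binet formula, $\det(1+w^2Z_t^{\mathsf T}Z_t)$ is comparable to the sum over $k$ of $w^{2k}$ times the squared $k\times k$ minors of ${\rm diag}(e^{\Lambda t},1)D^{\mathsf T}$. By Lemma 2 the $k$th term is $w^{2k}e^{2(\lambda_1+\dots+\lambda_k)t+o(t)}$. Consequently

$$
M^{\rm lin}=e^{o(t)}\mathcal M,\qquad \mathcal M=\prod_{j=1}^{\min(N,2d)}\big(1+we^{\lambda_jt}\big)^{-1}. \tag{12}
$$

### B. The semiclassical approximation scheme

We argue along an arbitrary sequence of admissible parameters, which gives the uniformity in Theorem 1. Set $\delta=\hbar^{\eta/2}$. We use the following conventions.

- A quantity is *tame* if it is $O(\hbar^{-\varepsilon})$ for every $\varepsilon>0$. Since $t<t_E$, both $t$ and $e^{o(t)}$ are tame.
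- We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|/Y$ is tame.
- A function $c(s,x,a)$ is *small* if $(\delta\partial_{x,a})^\alpha c\lesssim\delta$ for every multi-index $\alpha$.
- An error $O(\hbar^{d+1})$ is *negligible*. It lies below $\delta\mathcal M$, because $\mathcal M\ge c\hbar^d$ and $\delta\ge\hbar^{1/4}$.
- $\chi$ is a smooth cutoff supported in the unit ball and equal to one on the ball of radius $1/2$.

In view of (12), Theorem 1 follows once we show that

$$
M_N-M^{\rm lin}\lesssim\delta\,\mathcal M. \tag{13}
$$

Introduce the moving coordinates $z=z_s+P_s\zeta$, with $\zeta=(x,\xi)$. This change is implemented exactly by a phase-space translation and a metaplectic operator [15]. Both are independent of $a$, so the overlap is unchanged. The initial state becomes $\hbar^{-d/4}\gamma(x/\sqrt\hbar)$, with $\gamma$ a fixed complex Gaussian. Up to a scalar, which only contributes a phase, the Hamiltonian becomes the Weyl quantization of

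$$
h=\xi\cdot\Lambda x+g(s,x,\xi,a).
$$

Here $g$ is the sum of the cubic Taylor remainder of $U$ at $q_s$ and of $V-V(q_s)$, both evaluated at $q_s+QP_s\zeta$. Its Taylor coefficients in $(\zeta,a)$ are tame. Its only terms of degree below three are

$$
g_2=a\cdot(\mathsf b_sx+\mathsf c_s\xi)=\sum_ka_k\nabla v(q_s-R_k)\cdot QP_s\zeta .
$$

The linear model is the case $g=g_2$. Comparison with (11) gives

$$
B=-\int_0^t\mathsf b_se^{-\Lambda(t-s)}ds,\qquad G=-\int_0^te^{-\Lambda s}\mathsf c_s^{\mathsf T}ds. \tag{14}
$$

We now use the idea of the extended WKB method [16] (see also Ref. [17]), in which a stretched packet is carried by a real Lagrangian manifold. We give the construction in full because we need its dependence on $a$.

**Lemma 3.** *Let $|a|e^{\lambda_1t}\lesssim\delta^2$ and $0\le s\le t$. Up to a phase and an error of negligible norm, the evolved state is*

$$
\varphi_a=\hbar^{-d/4}e^{-s\,{\rm tr}\Lambda/2}\chi(x/\delta)\,e^{iS/\hbar}A,\qquad
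A=\gamma\Big(\frac Y{\sqrt\hbar}\Big)+\sum_\beta c_\beta\,(\partial^\beta\gamma)\Big(\frac Y{\sqrt\hbar}\Big). \tag{15}
$$

*The sum is finite and the $c_\beta$ are small. The functions $S(s,x,a)$ and $Y(s,x,a)$ are real and have tame $(x,a)$-derivatives. At $s=t$,*

$$
\begin{aligned}
S&=a\cdot Bx+(\text{quadratic form in }a)+\tilde O\big(|(x,a)|^3\big),\\
Y&=e^{-\Lambda t}x+Ga+\tilde O\big(|(x,a)|^2\big).
\end{aligned} \tag{16}
$$

*Proof.* Fix a large integer $K$, and first replace $g$ by its Taylor polynomial of degree $K$ in $\zeta$.

*The phase.* We solve $\partial_sS+h(s,x,\partial_xS,a)=0$, with $S|_{s=0}=0$, by a polynomial in $(x,a)$ with terms of degree $2$ to $K$, modulo terms of higher degree. Order the monomials by total degree and then by degree in $a$. The coefficient $c$ of $x^\alpha a^\beta$ obeys

$$
\dot c+\Big(\sum_j\alpha_j\lambda_j\Big)c=\text{a polynomial in earlier coefficients, with tame coefficients}.
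$$

Since all $\lambda_j\ge0$, every coefficient is tame by induction. On $|x|\le2\delta$ the Hamilton–Jacobi equation holds up to $\tilde O(\delta^{K+1})$.

*The characteristics.* Let

$$
X=\partial_\xi h(s,x,\partial_xS,a)=\Lambda x+\mathsf c_s^{\mathsf T}a+\tilde O\big(|(x,a)|^2\big).
$$

On $|x|\le2\delta$ we have $X-\Lambda x\lesssim\delta^2$ and $\partial_xX-\Lambda\lesssim\delta$. The region $|x|\le\delta(2-s/t)$ is therefore invariant under the backward flow of $\dot x=X$. The backward linearized flow has norm at most $e^{\tilde O(\delta)}\le2$. Higher derivatives of the backward flow, including those in $a$, solve the same linear equation with tame sources, so they are tame.

Let $Y(s,x,a)$ be the position at time $0$ of the characteristic through $(s,x)$. The lowest-order equations and (14) give (16). Gronwall's inequality gives

$$
|x|\lesssim e^{\lambda_1s}\big(|Y|+|a|\big). \tag{17}
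$$

*The amplitude.* Conjugate the Schrödinger operator by $e^{-s\,{\rm tr}\Lambda/2}e^{iS/\hbar}$. Apart from the Hamilton–Jacobi remainder, the equation for $A$ is

$$
\mathcal LA=-i\mathcal RA,\qquad\mathcal L=\partial_s+X\cdot\partial_x+\tfrac12({\rm div}X-{\rm tr}\Lambda).
$$

Here $\hbar\mathcal R$ is a finite sum of terms $\hbar^jr_{\alpha j}(\hbar\partial_x)^\alpha$ with $j+|\alpha|\ge2$, whose coefficients have tame derivatives. For $j=0$ and $|\alpha|=2$ the coefficient comes from $\partial_\xi^2g$ and is $\tilde O(\delta)$. All other terms have $j+|\alpha|/2\ge3/2$. Thus $\mathcal R$ is a polynomial in $\sqrt\hbar\,\partial_x$ with small coefficients. The function ${\rm div}X-{\rm tr}\Lambda$ is small as well.

Solve $\mathcal LA_0=0$ with initial value $\gamma(x/\sqrt\hbar)$, and $\mathcal LA_j=-i\mathcal RA_{j-1}$ with initial value zero. The function $Y$ is constant along characteristics, and integration along them preserves smallness. Hence $A_0=(1+\text{small})\,\gamma(Y/\sqrt\hbar)$. For $j\ge1$, $A_j$ is $\delta^{j-1}$ times a finite sum of derivatives of $\gamma$ with small coefficients. We take $A=A_0+\dots+A_K$.

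*The error.* Where $\chi(x/\delta)$ varies, (17) gives $|Y|/\sqrt\hbar\gtrsim1/\delta$. The cutoff thus costs less than any power of $\hbar$.

The discarded part of $g$ is a function of the commuting operators $\hat q-q_s=QP_s\hat\zeta$, bounded by $C|q-q_s|^{K+1}(1+|q|)^C$. Each factor $\hat x$ or $\hat\xi$ applied to (15) gains $\tilde O(\delta)$, so

$$
\|(\hat q-q_s)^\alpha\varphi_a\|_{L^2}\lesssim\hbar^{-d/4}\delta^{|\alpha|}. \tag{18}
$$

Altogether, $\varphi_a$ solves the Schrödinger equation with a residual of norm $\tilde O(\hbar^{-d/4}\delta^K)$. By Duhamel's formula its distance to the exact solution is $\tilde O(\hbar^{-1-d/4}\delta^K)$, which is negligible for large $K$. ∎

For $|y|\lesssim1$, let $x(y)$ be the position at time $t$ of the characteristic that starts from $\sqrt\hbar\,y$, with $a=0$. By (17), $x(y)\lesssim\delta^2$. The next lemma uses Levinson's device [18] to separate the different stretching rates.

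**Lemma 4.** *For $|y|,|y'|\lesssim1$,*

$$
x(y)-x(y')=\sqrt\hbar\;T_1e^{\Lambda t}T_0\,(y-y'), \tag{19}
$$

*where the matrices $T_i-1$ and $\partial_{y'}T_i$ are $\tilde O(\delta)$.*

*Proof.* The difference of the two characteristics solves a linear equation with matrix $\Lambda+E(s)$, where $E$ and $\partial_{y'}E$ are $\tilde O(\delta)$. The matrix $(1+W(s))e^{\Lambda s}$ solves that equation if

$$
\dot W_{ij}=(\lambda_i-\lambda_j)W_{ij}+[E(1+W)]_{ij}.
$$

Impose $W_{ij}(0)=0$ when $\lambda_i\le\lambda_j$, and $W_{ij}(t)=0$ otherwise. The exponential kernels in the resulting integral equation are at most one, so it is a contraction with constant $\tilde O(\delta)$. Hence $W$ and $\partial_{y'}W$ are $\tilde O(\delta)$. Take $T_1=1+W(t)$ and $T_0=(1+W(0))^{-1}$. ∎

### C. Disorder average and Lyapunov decay

At time $t$, set

$$
\Theta=S(x,a)-S(x,0),\qquad\Xi=Y(x,a)-Y(x,0),\qquad y=Y(x,0)/\sqrt\hbar .
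$$

By Lemma 3, up to a negligible error, $|O|$ is the modulus of

$$
\hbar^{-d/2}e^{-t\,{\rm tr}\Lambda}\int\chi^2(x/\delta)\,e^{i\Theta/\hbar}\,\mathcal A\;dx, \tag{20}
$$

where

$$
\mathcal A=\bar\gamma(y)\,\gamma\Big(y+\frac\Xi{\sqrt\hbar}\Big)+\sum_{\beta,\beta'}c_{\beta\beta'}(x,a)\,\partial^\beta\bar\gamma(y)\,\partial^{\beta'}\gamma\Big(y+\frac\Xi{\sqrt\hbar}\Big)
$$

and the $c_{\beta\beta'}$ are small. The Gaussian tails let us restrict to $|a|\lesssim u$ and $|y|\lesssim1$. The substitution $x=x(y)$ then turns $\hbar^{-d/2}e^{-t\,{\rm tr}\Lambda}dx$ into $dy$, changing only the small coefficients.

The linear model is given by the same integral, with $c_{\beta\beta'}=0$ and without the remainders in (16). All truncations below apply to it too. We write $\langle\omega\rangle=1+|\omega|$ and distinguish two cases.

**Case 1: $w\le1$ or $N\le2d$.**

*Only $|a|\lesssim\sqrt\hbar$ contributes.* This is clear for $w\le1$. For $N\le2d$, Lemma 2 gives $|B^{\mathsf T}a|+|Ga|\gtrsim|a|$. By (16),

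$$
\partial_x\Theta=B^{\mathsf T}a+\tilde O(\delta|a|),\qquad\Xi=Ga+\tilde O(\delta|a|). \tag{21}
$$

If $|Ga|\ge|B^{\mathsf T}a|$, the two Gaussians in $\mathcal A$ are separated by $\gtrsim|a|/\sqrt\hbar$. Otherwise we integrate (20) by parts in the direction of $B^{\mathsf T}a$. All $x$-derivatives of $\Theta$ are $\tilde O(|a|)$, and each derivative of the amplitude costs $\tilde O(\hbar^{-1/2})$. Each step therefore gains $\tilde O(\sqrt\hbar/|a|)$. In both situations $O$ is negligible for $|a|\ge\hbar^{1/2-\varepsilon}$, whatever $\varepsilon>0$.

We may thus put $a=\sqrt\hbar\,w_*b$, with $w_*=\min(w,1)$, and cut off $b$ smoothly at a tame radius. The Gaussian measure becomes $(w_*/w)^N\rho(b)\,db$, where $\rho$ has bounded derivatives and tame support.

*The average is a Fourier transform.* Let $f(x)=\partial_aS(x,0)=Bx+\tilde O(|x|^2)$. By (16),

$$
\frac{\Theta(x,a)-\Theta(0,a)}\hbar=\frac{w_*\,b\cdot f(x)}{\sqrt\hbar}+\tilde O(\delta),\qquad
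\frac\Xi{\sqrt\hbar}=w_*Gb+\tilde O(\delta).
$$

All $b$-derivatives of the two remainders are also $\tilde O(\delta)$. Write $|O|^2$ as a double integral over $y,y'$, and integrate over $b$ first. For every $n$,

$$
M_N=\Big(\frac{w_*}w\Big)^N\iint\Big[I(y,y',\omega)+\tilde O\big(\delta\langle\omega\rangle^{-n}\big)\Big]dy\,dy', \tag{22}
$$

up to a negligible error. Here

$$
\omega=\frac{w_*}{\sqrt\hbar}\big[f(x(y))-f(x(y'))\big],
$$

$$
I=\int\rho(b)\,\bar\gamma(y)\,\gamma(y+w_*Gb)\,\gamma(y')\,\bar\gamma(y'+w_*Gb)\,e^{ib\cdot\omega}\,db .
$$

The function $I$ and its gradient are $\tilde O(\langle\omega\rangle^{-n})$. The linear model has the same $I$, evaluated at $w_*Be^{\Lambda t}(y-y')$.

*The nonlinearity is a change of variables.* By Lemma 4, $\omega=w_*\tilde Be^{\Lambda t}T_0(y-y')$, with $\tilde B-B$ and $\partial_{y'}\tilde B$ of size $\tilde O(\delta)$. We claim that

$$
\tilde Be^{\Lambda t}=T_2\,Be^{\Lambda t}\,T_3, \tag{23}
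$$

where $T_2$ and $T_3$ obey the bounds of Lemma 4.

For $N\ge d$, Lemma 2 provides a tame left inverse $B^+$. We take $T_2=1+(\tilde B-B)B^+$ and $T_3=1$.

For $N<d$, split $B=(B_1,B_2)$ after $N$ columns, and split $\tilde B$ and $\Lambda$ accordingly. The inverse $B_1^{-1}$ is tame, and we take

$$
T_2=\tilde B_1B_1^{-1},\qquad
T_3=\begin{pmatrix}1&e^{-\Lambda_1t}\big(\tilde B_1^{-1}\tilde B_2-B_1^{-1}B_2\big)e^{\Lambda_2t}\\0&1\end{pmatrix}.
$$

The corner block is $\tilde O(\delta)$ because the exponents are in decreasing order. This proves (23).

Put $r=T_3T_0(y-y')$ and $\omega_0=w_*Be^{\Lambda t}r$, so that $\omega=T_2\omega_0$. At fixed $y$, the map $y'\mapsto y-r$ is $\tilde O(\delta)$-close to the identity in $C^1$. It alters the domain of integration only where the Gaussians are negligible. Moreover,

$$
I(y,y',\omega)=I(y,y-r,\omega_0)+\tilde O\big(\delta\langle\omega_0\rangle^{-n}\big).
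$$

The first term integrates to the linear model. Therefore

$$
M_N-M^{\rm lin}\lesssim\delta\Big(\frac{w_*}w\Big)^N\int_{|r|\lesssim1}\langle w_*Be^{\Lambda t}r\rangle^{-n}dr+\text{negligible}.
$$

Let $k$ be the number of indices $j\le\min(N,d)$ with $w_*e^{\lambda_jt}>1$. Integrate first over $r_1,\dots,r_k$, using the first $k$ components of $\omega_0$ as variables. By Lemma 2 the integral is $\lesssim\prod_{j\le k}(w_*e^{\lambda_jt})^{-1}$. Multiplied by $(w_*/w)^N$, this product is at most $C\mathcal M$. This proves (13) in Case 1.

**Case 2: $w>1$ and $N>2d$.**

Now $\mathcal M$ is comparable to $w^{-2d}e^{-t\,{\rm tr}\Lambda}$, and $D^{\mathsf T}$ has a tame right inverse $\mathsf C$. In one factor of $|O|^2$ we use the variable $y$, with $x=x(y)$. In the other we write $x'=x-\sqrt\hbar\,\nu$. The measure becomes $e^{-t\,{\rm tr}\Lambda}dy\,d\nu$. The phase is exactly $\Pi\cdot\nu/\sqrt\hbar$, where $\Pi$ is the mean of $\partial_x\Theta$ over the segment from $x'$ to $x$.

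At fixed $x,x'$, replace $a$ by the variable $b$ defined by

$$
ub=a+\mathsf C\big[(\Pi,\ \Xi(x,a))-D^{\mathsf T}a\big].
$$

By (16), the map $a/u\mapsto b$ is $\tilde O(\delta)$-close to the identity, with all its derivatives. By construction, $\Pi=uB^{\mathsf T}b$ and $\Xi(x,a)=uGb$. The phase becomes $w\,B^{\mathsf T}b\cdot\nu$, exactly as in the linear model. The shift in the second factor is

$$
\Xi(x',a)/\sqrt\hbar=wGb+\tilde O(u|\nu|),
$$

with the same bound on the $b$-derivatives of the remainder.

We integrate by parts in $b$ along the tame vector $\mathsf C(\nu/|\nu|,0)$. This vector lies in the kernel of $G$, and the derivative of the phase along it is $w|\nu|$. Each step gains a factor

$$
\tilde O\Big(\frac{1+u|\nu|}{w|\nu|}\Big)=\tilde O\Big(\frac1{w|\nu|}+\sqrt\hbar\Big).
$$

Since $|\nu|\le2\delta/\sqrt\hbar$ on the domain of integration, only $|\nu|\lesssim1$ contributes.

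In that region the argument $y'=Y(x',0)/\sqrt\hbar$ of the second factor equals $y-e^{-\Lambda t}\nu+\tilde O(\delta)$. The full amplitude, including the Gaussian weight and the Jacobian, thus differs from that of the linear model by $\tilde O(\delta\langle wGb\rangle^{-n})$. The same holds for its derivatives along the kernel of $G$. Integrating the difference by parts gives

$$
M_N-M^{\rm lin}\lesssim\delta\,e^{-t\,{\rm tr}\Lambda}\iint_{|\nu|,|b|\lesssim1}\langle w\nu\rangle^{-n}\langle wGb\rangle^{-n}d\nu\,db+\text{negligible}.
$$

Each of the two integrals is $\tilde O(w^{-d})$, the second because $G$ has a tame right inverse. This proves (13) in Case 2 and completes the proof of Theorem 1. ∎

## IV. THE BORDERS OF THE LYAPUNOV REGIME

For $u\le\hbar$, all brackets in Eq. (3) vanish throughout the window (7). The Lyapunov decay before $t_E$ thus requires $u\gg\hbar$. This agrees with the criterion of Ref. [3], whose golden-rule rate is proportional to $u^2/\hbar^2$. We now turn to the other two borders.

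*Proof of Theorem 2(a).* When the perturbation is classically strong, we cannot follow the perturbed packet. We use energy conservation instead.

Write $v$ for $v(\cdot-R_1)$, let $\mathcal E=H_0(z_0)$, and let $\psi_t$ and $\psi_t^a$ be the exact unperturbed and perturbed states. We may assume $|a|\lesssim1$. Define

$$
\mathcal K_0=\frac{H_0-\mathcal E}{\sqrt\hbar},\qquad\mathcal K_a=\frac{H-\mathcal E-a\,v(q_0)}{\sqrt\hbar}.
$$

The symbols of both numerators vanish at $z_0$. The norms of $\mathcal K_0^j\psi_t$ and $\mathcal K_a^j\psi_t^a$ are therefore tame at $t=0$, and they are conserved.

By Lemma 2 there is a ball around $q_t$, of radius $\gtrsim1$, on which $|v-v(q_0)|\gtrsim1$. Let $\chi_0$ be the cutoff $\chi$ rescaled to this ball. Lemma 3 and Eq. (18), at $a=0$, show that $(1-\chi_0)\psi_t$ is negligible.

Consider the class of finite sums of vectors $\mathcal P\mathcal K_0^j\psi_t$, where $\mathcal P$ is a polynomial in $\hbar\nabla$ whose coefficients are supported in the ball and have tame derivatives. These vectors have tame norms, by interior elliptic estimates for $H_0$. The class is closed under division by $v-v(q_0)$. It is also closed under $\mathcal K_0$, since $[H_0,\mathcal P]$ is $\hbar$ times an operator of the same kind as $\mathcal P$.

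For $\Phi$ in this class, put $\Phi'=\Phi/(v-v(q_0))$. Because $\mathcal K_a-\mathcal K_0=a(v-v(q_0))/\sqrt\hbar$,

$$
\langle\mathcal K_a^j\psi_t^a|\Phi\rangle=\frac{\sqrt\hbar}a\Big[\langle\mathcal K_a^{j+1}\psi_t^a|\Phi'\rangle-\langle\mathcal K_a^j\psi_t^a|\mathcal K_0\Phi'\rangle\Big].
$$

Iterating from $j=0$ and $\Phi=\chi_0\psi_t$ gives $O\lesssim(\sqrt\hbar/|a|)^n$ for every $n$, up to a negligible error.

Only $|a|\lesssim\sqrt\hbar$ therefore contributes. The same is true in the linear model, where $|Z_ta|\gtrsim|a|$. Lemma 3 applies to these values of $a$, and $\mathcal M\ge c\hbar$. The rest of Case 1 goes through unchanged. ∎

*Proof of Theorem 2(b).* Duhamel's formula gives $|O(t)|\ge1-|a|t/\hbar$. Keeping only the realizations with $|a|\le\hbar/2t$, we obtain for all times

$$
M_1(t)\ge c\,\min\Big(1,\frac\hbar{ut}\Big). \tag{24}
$$

For $u\ge\hbar$ this gives $-\ln M_1\le\ln(u/\hbar)+o(t)$. For $t\ge(1+\eta)t_E$, Eq. (3) would instead give $\ln(u/\hbar)+\lambda_1(t-t_E)+o(t)$. The two are incompatible, because $t-t_E\ge\eta t/(1+\eta)$. ∎

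## V. CONCLUSIONS

We have obtained the averaged echo, including its prefactor, for static impurities and an arbitrary smooth confining potential. For $u\ge\sqrt\hbar$ within the window (7), Eq. (3) reads

$$
M_N(t)=\big(\sqrt\hbar/u\big)^{\min(N,2d)}\,e^{-(\lambda_1+\dots+\lambda_N)t+o(t)}. \tag{25}
$$

In two dimensions only $\lambda_1$ is positive, and Eq. (25) establishes the plateau proposed in Refs. [2,3] in this time window. It holds in a mixed phase space as well. For a single impurity, Theorem 2 extends the plateau to strengths of order one. The faster decay conjectured in Ref. [3] for strong perturbations does not occur in that case.

In higher dimensions the plateau depends on the number of impurities. With $u=\sqrt\hbar$ and $M_0=1$,

$$
\lambda_N=\lim\frac1t\ln\frac{M_{N-1}(t)}{M_N(t)},\qquad1\le N\le d, \tag{26}
$$

where the limit is taken as in Theorem 1. This is a quantum counterpart of the algorithm of Benettin *et al.* [19], with impurities in the role of tangent vectors. Once $N$ reaches the number of unstable directions, the rate is the sum of all positive exponents. By Pesin's formula [20], its mean over the energy shell is the Kolmogorov–Sinai entropy.

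For $u<\sqrt\hbar$, the terms of Eq. (3) switch on one after another. This proves a quantum version of the cascade of Veble and Prosen [9] without their Anosov assumption, and shows that $N$ impurities produce at most $N$ of its steps. The average is carried by rare realizations, as argued in Ref. [6]. The true exponents appear here, instead of the generalized ones of Refs. [6,7], because the initial state is kept fixed and only the strengths are averaged.

The results are asymptotic as $\hbar\to0$. They do not cover the golden-rule regime, or averages of $M_N$ over initial states and impurity positions. Beyond $t_E$ we have only the bound (24). The stadium potential simulated in Ref. [3] has hard walls and is only piecewise smooth, so the theorems apply to its smooth analogues and not literally to it.
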